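\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title{Short Proofs of the Tight Bounds for\\ Distance-Unbiased Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider sorting by random exchanges: a pair of positions is drawn, and its entries are swapped if they form an inversion. A sampling rule is \emph{distance-unbiased} if pairs at equal distance are equally likely. Bierwirth, Doerr, and Lengler showed that the best worst-case high-probability runtime of such rules is $\Theta(n(\log n)^2)$ when the distance distribution is fixed, and $\Theta(n(\log n)^2/\log\log n)$ when it follows a schedule or is chosen adaptively. We give short, self-contained proofs of all four bounds, each based on one potential function and Markov's inequality. The original argument relies on earlier analyses of blind search, of the harmonic sorter, and of adjacent exchanges. Ours needs none of them. Both lower bounds hold for the same explicit permutation, with superpolynomially small failure probability.
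\end{abstract}
\medskip
\noindent\textbf{Keywords:} Randomized sorting; runtime analysis; drift analysis; blind search; parameter control

\section{Introduction}

One of the simplest ways to sort is to pick two positions at random, put their entries in order, and repeat. This procedure is a local search on permutations, and its speed depends entirely on how the pairs are drawn. Versions of it have been analyzed both in evolutionary computation~\cite{GGL,STW} and as oblivious sorting algorithms~\cite{Goodrich,OT}. A notable example is the harmonic sorter of Olesker-Taylor~\cite{OT}, which weights each pair by the reciprocal of its distance and needs $O(n(\log n)^2)$ iterations.

Bierwirth, Doerr, and Lengler~\cite{BDL} recently determined the best possible runtime of \emph{distance-unbiased} rules, which control the distance of the pair but not its location. For \emph{static} rules, which keep one distance distribution throughout, it is $\Theta(n(\log n)^2)$. For \emph{scheduled} rules, which vary the distribution according to a fixed plan, and for \emph{adaptive} rules, which may inspect the whole run, it is
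\[
 \Theta\left(\frac{n(\log n)^2}{\log\log n}\right).
\]

Their proof, the only one we know of, imports three substantial results. The static lower bound uses the auxiliary Markov chain and the main potential estimate from the analysis of blind search by Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW}. The static upper bound is Olesker-Taylor's theorem, proved by a multiscale argument. The scheduled upper bound treats each phase in two stages with three progress measures, and leaves the last phase to a theorem of Baumann, Rutter, and Sudholt on adjacent exchanges (see the proof of~\cite[Theorem~5.5]{BDL}).

We prove the same four bounds from first principles. For the static lower bound, we run blind search backward in time. The main difficulty in~\cite{DRWW} is that the search can jump over many scales at once, whereas the reversed process can at most double in a step. For the static upper bound, we observe that the expected sum of squared displacements decays exactly geometrically under the harmonic sorter. For the adaptive lower bound, a product over the scales replaces the separate estimates for short and long moves in~\cite{BDL}. For the scheduled upper bound, one drift inequality covers the whole of every phase, including the last.

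Several ingredients are borrowed. The schedule, which was inspired by Goodrich's Annealing Sort~\cite{Goodrich}, is that of~\cite{BDL}. So are the use of cyclically shifted blocks as hard inputs and the idea of a reciprocal potential for adaptive rules. The potential for the reversed search is the usual one from variable drift analysis~\cite{Lengler}, and we estimate it by a harmonic-mean argument as in~\cite{DRWW}. The identity between weighted inversions and squared displacements is known~\cite{SU}, and such quantities have served as potentials for other sorting processes~\cite{DW,GGL}. Exponential weights are a standard tool for biased exclusion processes~\cite{GRS,LP} and adjacent exchanges~\cite{GKL}. They also appear in the second stage of~\cite[Lemma~5.4]{BDL}.

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:static} constructs the hard permutation and proves both static bounds. Section~\ref{sec:adaptive} shows that the same permutation is hard for adaptive rules, and Section~\ref{sec:upper} analyzes the matching schedule. Section~\ref{sec:conclusion} discusses what remains open.

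\section{Preliminaries}
\label{sec:model}

Logarithms are natural, $[n]=\{1,\ldots,n\}$, and $n$ is always sufficiently large. An event holds \emph{with high probability} if its probability is $1-n^{-\Omega(1)}$.

\subsection{The Sorting Process}

An \emph{inversion} of a permutation $\pi\in S_n$ is a pair of positions $i<j$ with $\pi(i)>\pi(j)$. A \emph{distance-unbiased rule} $\cS$ obtains $\pi_{t+1}$ from $\pi_t$ as follows. It draws a distance $d$ from a distribution $p_t$ on $[n-1]$ and proposes one of the $n-d$ pairs $(i,i+d)$ uniformly at random. If that pair is an inversion, its entries are exchanged. Otherwise nothing changes.

We write $\cF_t$ for the history up to time $t$. An \emph{adaptive} rule may let $p_t$ depend on $\cF_t$ in any way. The rule is \emph{scheduled} if $p_t$ depends only on $n$ and $t$, and \emph{static} if $p_t=p$ depends only on $n$. The \emph{runtime} $T_\cS(\pi)$ is the first $t$ with $\pi_t=\mathrm{id}$ when $\pi_0=\pi$, and is $\infty$ if there is none. The process stays at the identity once it gets there.

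\subsection{A Drift Bound}

Three of the four proofs end with the following form of Markov's inequality.

\begin{lemma}
\label{lem:drift}
Let $\gamma\in\mathbb R$, and let $X_0,\ldots,X_t$ be a nonnegative adapted process with $X_0$ deterministic and $\E[X_{s+1}\mid\cF_s]\le(1+\gamma)X_s$ for all $s<t$. Then $\Pr[X_t\ge y]\le e^{\gamma t}X_0/y$ for every $y>0$.
\end{lemma}
\begin{proof}
Since $1+\gamma\le e^\gamma$, induction gives $\E[X_t]\le e^{\gamma t}X_0$. Apply Markov's inequality.
\end{proof}

\section{A Tight Bound for Static Rules}
\label{sec:static}

Our hard permutation contains many copies of every short cyclic shift. Thus we never need to find out which length is difficult for a given rule.

\begin{definition}[Block Construction]
\label{def:blocks}
Put $m=\lfloor n^{1/3}\rfloor$. An \emph{$\ell$-block} is an interval of positions $a,\ldots,a+\ell$ holding the values $(a+1,\ldots,a+\ell,a)$. We call the value $a$ an \emph{$\ell$-token}, and say that it has \emph{displacement} $x$ when it is at position $a+x$. The permutation $\pi^*$ consists of $m$ consecutive $\ell$-blocks for each $\ell\in[m]$, followed by fixed points.
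\end{definition}

\noindent The blocks fit, since they occupy $m^2(m+3)/2\le m^3\le n$ positions. Every inversion of $\pi^*$ lies inside a block, and exchanges inside blocks preserve this property. Hence an iteration moves at most one token. A token is the smallest value in its block, so at displacement $x$ it moves exactly when the proposed pair is $(a+x-d,a+x)$ for some $d\in[x]$. Its displacement then becomes $x-d$. Given the history and the distance $d\le x$, this pair is proposed with probability
\begin{equation}
\label{eq:pair}
 \frac1{n-d}\le\frac2n.
\end{equation}
Under a static rule, each token therefore follows a lazy version of the process studied in~\cite{DRWW}.

\begin{definition}[Blind Search]
Let $\mu$ be a measure on $[m]$ of total mass $\lambda\le1$. Let $d_1,d_2,\ldots$ be independent, each equal to $d\in[m]$ with probability $\mu(d)$ and to $0$ otherwise. Step $k$ of \emph{blind search} subtracts $d_k$ from the current state, unless the result would be negative. We write $q_\ell(t)$ for the probability that the state is nonzero after $t$ steps from the initial state $\ell$.
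\end{definition}

\noindent As $\pi^*$ has many tokens for each initial state, it suffices to bound the sum of these probabilities. We do so by working backward from the state $1$.

\begin{lemma}
\label{lem:blind}
If $\mu(1)>0$, then for every integer $t\ge0$,
\[
 \sum_{\ell=1}^m q_\ell(t)\ge1-\frac{2\lambda t}{(\log m)^2}.
\]
\end{lemma}
\begin{proof}
Put $V_0=1$ and, for $0\le k<t$,
\[
 V_{k+1}=\begin{cases}V_k+d_{t-k}&\text{if }d_{t-k}\le V_k,\\ V_k&\text{otherwise.}\end{cases}
\]
In both cases, a step of blind search with $d_{t-k}$ takes $V_{k+1}$ to $V_k$. So if $V_t=\ell$, the search started from $\ell$ is at $1$ after $t$ steps. Hence $q_\ell(t)\ge\Pr[V_t=\ell]$, and it remains to bound $\Pr[V_t>m]$.

The sequence $(V_k)$ is a Markov chain whose expected increment at $x$ is $g(x)=\sum_{d\le x}d\mu(d)$. This function is positive and nondecreasing, so the potential $\varphi(v)=\sum_{x=1}^{v-1}1/g(x)$ satisfies
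\[
 \E[\varphi(V_{k+1})-\varphi(V_k)\mid V_k]\le\frac{\E[V_{k+1}-V_k\mid V_k]}{g(V_k)}=1.
\]
Thus $\E[\varphi(V_t)]\le t$, and Markov's inequality gives $\Pr[V_t>m]\le t/\varphi(m+1)$. Finally, by Cauchy--Schwarz and $\sum_{x\ge d}x^{-2}\le2/d$,
\[
 (\log m)^2\le\Bigl(\sum_{x=1}^m\frac1x\Bigr)^2
 \le\varphi(m+1)\sum_{x=1}^m\frac{g(x)}{x^2}
 \le\varphi(m+1)\cdot2\lambda.\qedhere
\]
\end{proof}

\noindent To make the blocks independent, we stop the process at a Poisson time.

\begin{theorem}
\label{thm:static-lower}
There is an absolute constant $c>0$ such that every static distance-unbiased rule $\cS$ satisfies
\[
 \Pr[T_\cS(\pi^*)\le cn(\log n)^2]\le2e^{-m/2}.
\]
\end{theorem}
\begin{proof}
Write $T=T_\cS(\pi^*)$. If $p(1)=0$, the $1$-tokens never move and $T=\infty$. Otherwise Lemma~\ref{lem:blind} applies to the displacement of a token, with $\mu(d)=p(d)/(n-d)$ and, by~\eqref{eq:pair}, $\lambda\le2/n$.

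Put $t=\lfloor n(\log m)^2/16\rfloor=\Theta(n(\log n)^2)$, and let $N$ be a Poisson variable of mean $2t$, independent of the run. By the lemma,
\[
 \sum_{\ell=1}^m\E[q_\ell(N)]\ge1-\frac{8t}{n(\log m)^2}\ge\frac12.
\]
Among the first $N$ proposals, the subsequences lying inside different blocks are independent by Poisson splitting. So the displacements of the tokens at time $N$ are independent, and
\[
 \Pr[T\le t]\,\Pr[N\ge t]\le\Pr[T\le N]\le\prod_{\ell=1}^m\bigl(1-\E[q_\ell(N)]\bigr)^m\le e^{-m/2}.
\]
Chebyshev's inequality gives $\Pr[N\ge t]\ge1-2/t\ge1/2$, and the claim follows.
\end{proof}

\noindent The matching rule is the \emph{harmonic sorter} $\mathcal H$ of~\cite{OT}, which is static and distance-unbiased. It proposes the pair $i<j$ with probability $1/(Z(j-i))$, where
\[
 Z=\sum_{d=1}^{n-1}\frac{n-d}{d}=n\sum_{d=2}^n\frac1d\le n\log n.
\]
We choose a potential whose decrease cancels the factor $1/(j-i)$.

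\begin{theorem}
\label{thm:harmonic}
Every $\pi\in S_n$ satisfies $\Pr\bigl[T_{\mathcal H}(\pi)>\lceil4n(\log n)^2\rceil\bigr]\le1/n$.
\end{theorem}
\begin{proof}
Let $Q(\pi)$ be the sum of $\pi(i)-\pi(j)$ over all inversions $(i,j)$. Then $1\le Q(\pi)\le n^3$ unless $\pi=\mathrm{id}$. The coefficient of $\pi(i)$ in this sum is the number of smaller values to its right minus the number of larger values to its left, which is $\pi(i)-i$. Hence
\[
 Q(\pi)=\sum_{i=1}^n\pi(i)\bigl(\pi(i)-i\bigr)=\sum_{i=1}^ni^2-\sum_{i=1}^ni\,\pi(i).
\]
By the last expression, exchanging an inversion $(i,j)$ lowers $Q$ by $(j-i)(\pi(i)-\pi(j))$. Multiplying by $1/(Z(j-i))$ and summing over the inversions gives
\[
 \E[Q(\pi_{t+1})\mid\cF_t]=\Bigl(1-\frac1Z\Bigr)Q(\pi_t).
\]
Lemma~\ref{lem:drift} yields $\Pr[T_{\mathcal H}(\pi)>t]\le n^3e^{-t/Z}$, which is at most $1/n$ for $t\ge4n(\log n)^2$.
\end{proof}

\noindent Theorems~\ref{thm:static-lower} and~\ref{thm:harmonic} together give the first tight bound.

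\begin{corollary}[{\cite[Corollary~3.4]{BDL}}]
The best worst-case runtime that a static distance-unbiased rule achieves with high probability is $\Theta(n(\log n)^2)$.
\end{corollary}

\section{A Lower Bound for Adaptive Rules}
\label{sec:adaptive}

We keep the permutation $\pi^*$, but follow only a geometric sequence of block lengths. The tokens of each length receive weights whose total must shrink by a factor of $m$. A distance $d$ cannot move an $\ell$-token if $d>\ell$, and it barely changes the token's weight if $d$ is much smaller than $\ell/\log m$. So each iteration helps with only a constant number of the lengths, however $d$ is chosen.

\begin{theorem}
\label{thm:adaptive}
There is an absolute constant $c>0$ such that every adaptive distance-unbiased rule $\cS$ satisfies
\[
 \Pr\left[T_\cS(\pi^*)\le c\,\frac{n(\log n)^2}{\log\log n}\right]\le\exp\left(-c\,\frac{(\log n)^2}{\log\log n}\right).
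\]
\end{theorem}
\begin{proof}
Put $G=\lceil\log n\rceil$, $L=\{1,G,G^2,\ldots\}\cap[m]$, and $h=|L|=\Theta(\log n/\log\log n)$. For $\ell\in L$, give an $\ell$-token at displacement $x$ the weight $m^{x/\ell-1}\le1$. Let $Y_\ell$ be the total weight of the $\ell$-tokens at time $t$, and define
\[
 M_t=\prod_{\ell\in L}\frac1{1+Y_\ell}.
\]
Then $M_0=(m+1)^{-h}$, while $M_t=2^{-h}$ if $\pi_t=\mathrm{id}$.

Condition on $\cF_t$ and on the next distance $d$. Only $\ell$-tokens with $\ell\ge d$ can move. If such a token has weight $w$ and moves, it loses the weight
\[
 \delta=w(1-m^{-d/\ell})\le w\varepsilon_\ell,\qquad\text{where }\varepsilon_\ell=\min\{1,dG/\ell\}.
\]
As $\delta\le1$, this multiplies the potential by
\[
 1+\frac{\delta}{1+Y_\ell-\delta}\le1+\frac{w\varepsilon_\ell}{Y_\ell}.
\]
At most one token moves, each does so with probability at most $2/n$ by~\eqref{eq:pair}, and the ratios $w/Y_\ell$ sum to one for each $\ell$. The expected relative increase of the potential is therefore at most
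\[
 \frac2n\sum_{\ell\in L,\ \ell\ge d}\varepsilon_\ell\le\frac2n\Bigl(1+1+\frac1G+\frac1{G^2}+\cdots\Bigr)\le\frac6n,
\]
because the successive lengths in the sum are at least $d,dG,dG^2,\ldots$. This holds for every $d$, so $\E[M_{t+1}\mid\cF_t]\le(1+6/n)M_t$. For $t=\lfloor nh(\log m)/12\rfloor$, Lemma~\ref{lem:drift} gives
\[
 \Pr[T_\cS(\pi^*)\le t]\le e^{6t/n}\Bigl(\frac2{m+1}\Bigr)^h\le\Bigl(\frac2{\sqrt m}\Bigr)^h.
\]
The theorem follows since $h\log m=\Theta((\log n)^2/\log\log n)$.
\end{proof}

\section{A Matching Bound for Scheduled Rules}
\label{sec:upper}

The \emph{$r$-rule} proposes a uniformly random pair among those at distance at most $r$. It is distance-unbiased, and each such pair has probability at least $1/(rn)$.

\begin{definition}[Schedule~{\cite[Definition~5.1]{BDL}}]
Given positive integers $R\ge2$, $h$, and $\tau$, put $b_i=\lceil n/R^i\rceil$ for $i\ge0$. Phase $i\in[h]$ of the scheduled rule $\cS(R,h,\tau)$ consists of $\tau$ iterations of the $2b_i$-rule. The $1$-rule is used from then on.
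\end{definition}

\noindent As in~\cite{BDL,OT}, we compare the values with a threshold. In addition, we split the positions into a left and a right part. To avoid boundary cases, we extend $\pi$ to $\mathbb Z$ by fixing every integer outside $[n]$. This creates no inversions.

\begin{definition}[Cuts and Width]
A \emph{cut} is a pair $(x,c)\in\mathbb Z^2$. Its \emph{size} is $A+B$, where
\[
 A=|\{i\le x:\pi(i)>c\}|,\qquad B=|\{j>x:\pi(j)\le c\}|.
\]
The $AB$ pairs $(i,j)$ formed from these two sets are its \emph{crossing pairs}. The cut is \emph{unsorted} if $AB>0$. The \emph{width} $W(\pi)$ is the largest size of an unsorted cut, or $0$ if there is none.
\end{definition}

\noindent Crossing pairs are inversions, so their positions and values lie in $[n]$. Hence there are at most $n^2$ unsorted cuts, and $W(\pi)\le n$. Conversely, an inversion $(i,j)$ crosses the cut $(i,\pi(j))$, so $W(\pi)<2$ implies $\pi=\mathrm{id}$. Exchanging a crossing pair lowers both $A$ and $B$ by one, and exchanging any other inversion changes neither.

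One phase reduces the width by a factor of $R$. To see this, we weight the cuts so that each one either has many short crossing pairs or has a much heavier neighbor. Cuts of the second kind can carry at most half of the total weight.

\begin{lemma}
\label{lem:contraction}
Let $R$, $b$, and $\tau\ge128n(8R+6\log n)$ be positive integers, and suppose that $W(\pi_t)\le2Rb$. After $\tau$ further iterations of the $2b$-rule,
\[
 \Pr[W(\pi_{t+\tau})\ge2b\mid\cF_t]\le n^{-2}.
\]
\end{lemma}
\begin{proof}
Give each cut the weight
\[
 F(x,c)=\begin{cases}AB\,e^{4(A+B)/b}&\text{if }A+B\ge2b,\\0&\text{otherwise,}\end{cases}
\]
and let $\Phi$ be the total weight. No weight ever increases. Fix the current permutation, and let $F'$ and $\Phi'$ denote the values one iteration later. We claim that every cut satisfies
\begin{equation}
\label{eq:local}
 \E[F(x,c)-F'(x,c)]\ge\frac1{64n}\Bigl(F(x,c)-\frac14F(x-b,c)-\frac14F(x+b,c)\Bigr).
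\end{equation}
The left side is nonnegative, so we may assume that $F(x,c)>0$. Let $u$ count the values greater than $c$ in positions $x-b+1,\ldots,x$, and let $v$ count the values at most $c$ in positions $x+1,\ldots,x+b$.

Suppose first that $u<\min\{A,b\}/4$. The cut $(x-b,c)$ has the counts $A-u\ge3A/4$ and $B+b-u\ge B$, and its size is $A+B+b-2u\ge A+B+b/2$. Hence
\[
 F(x-b,c)\ge\tfrac34e^2F(x,c)\ge4F(x,c),
\]
and the right side of~\eqref{eq:local} is at most zero. If $v<\min\{B,b\}/4$, the same argument applies to the cut $(x+b,c)$, whose counts are $A+b-v$ and $B-v$.

In the remaining case, put $k=\min\{A,B,b\}\ge1$. Since $\max\{A,B\}\ge b$,
\[
 uv\ge\frac{\min\{A,b\}\min\{B,b\}}{16}=\frac{bk}{16}.
\]
The positions counted by $u$ and $v$ form $uv$ crossing pairs at distance less than $2b$. One of them is proposed with probability at least $uv/(2bn)\ge k/(32n)$. In that event,
\[
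 \frac{F'(x,c)}{F(x,c)}\le\Bigl(1-\frac1A\Bigr)\Bigl(1-\frac1B\Bigr)e^{-8/b}\le e^{-1/k}\le1-\frac1{2k}.
\]
The expected loss is thus at least $F(x,c)/(64n)$, which proves~\eqref{eq:local}.

Summing~\eqref{eq:local} over all cuts gives $\E[\Phi-\Phi']\ge\Phi/(128n)$. At time $t$, each of the at most $n^2$ unsorted cuts has weight at most $n^2e^{8R}$. Moreover, $\Phi\ge1$ whenever the width is at least $2b$. By Lemma~\ref{lem:drift}, the probability in question is at most $n^4e^{8R}e^{-\tau/(128n)}\le n^{-2}$.
\end{proof}

\noindent The lemma also holds for $b=1$, where width below $2b$ means that the permutation is sorted. The end of the run therefore needs no separate analysis.

\begin{theorem}
\label{thm:scheduled}
Let $R=\lceil\log n\rceil$, $h=\lceil\log n/\log R\rceil$, $\tau=1792nR$, and $\cS=\cS(R,h,\tau)$. Then every $\pi\in S_n$ satisfies
\[
 \Pr[T_\cS(\pi)>h\tau]\le\frac1n,\qquad\text{and}\qquad h\tau=O\left(\frac{n(\log n)^2}{\log\log n}\right).
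\]
\end{theorem}
\begin{proof}
Initially the width is at most $n<2b_0$. We have $b_{i-1}\le Rb_i$ and $\tau\ge128n(8R+6\log n)$. By Lemma~\ref{lem:contraction}, if phase $i$ starts with width below $2b_{i-1}$, then it ends with width below $2b_i$, except with probability at most $n^{-2}$. Since $b_h=1$, the permutation is sorted after phase $h$, except with probability at most $hn^{-2}\le1/n$. The bound on $h\tau$ follows from $h=O(\log n/\log\log n)$ and $\tau=O(n\log n)$.
\end{proof}

\noindent Every scheduled rule is adaptive, so Theorems~\ref{thm:adaptive} and~\ref{thm:scheduled} settle both classes.

\begin{corollary}[{\cite[Corollary~5.6]{BDL}}]
Among scheduled distance-unbiased rules, and likewise among adaptive ones, the best worst-case runtime achieved with high probability is $\Theta(n(\log n)^2/\log\log n)$.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

Each of the four bounds in the theorem of Bierwirth, Doerr, and Lengler follows from a one-step estimate for a single potential. The proofs also give slightly more. The hard permutation for static rules no longer depends on the rule, and both lower bounds fail only with superpolynomially small probability.

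Lemma~\ref{lem:blind} does not recover the bound of~\cite{DRWW} for blind search from a uniformly random state. It only provides an initial state that survives with probability $\Omega(1/m)$, which is enough here because the permutation has room for many copies of that state. The reversal also uses that a token has the same chance of a jump of length $d$ wherever that jump is possible. It therefore does not answer Olesker-Taylor's question~\cite{OT} of whether $\Omega(n(\log n)^2)$ iterations are needed for every fixed distribution on pairs.

\end{document}
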